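\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Tor}{\mathbb T}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Mt}{\widetilde M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\title[Rotating black holes are $C^0$-inextendible]{Myers--Perry and Kerr--(anti-)de Sitter black holes are $C^0$-inextendible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spacetime is $C^0$-inextendible if it is not a proper open subset of a connected manifold with a continuous Lorentzian metric. Sbierski proved this for the maximal Schwarzschild spacetime, and Gunara for the four-dimensional Kerr spacetime. We prove it for the maximal analytic extension of every Myers--Perry and Kerr--(anti-)de Sitter black hole, in every dimension $D\ge4$. Rotation parameters may vanish or coincide, and horizons may be degenerate. These spacetimes have three kinds of singularity, and we find an obstruction for each. A ring is hit by timelike geodesics from too few points, a timelike singularity has too much volume around it, and a spacelike singularity is incompatible with the coarea formula in a chart of the extension.
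\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the study of low regularity extensions of spacetimes begun by Sbierski \cite{Sb1}. A \emph{$C^0$ extension} of a smooth Lorentzian manifold $(M,g)$ is a smooth isometric embedding onto a proper open subset of a connected manifold $\Mt$ with a continuous Lorentzian metric. We regard $M$ as a subset of $\Mt$, with boundary $\partial M$. No symmetry, field equation or causality condition is imposed on $\Mt$. Curvature blow-up does not rule out such an extension, so the existence question is nontrivial even for exact solutions.

Here we answer it for the standard family of rotating vacuum black holes in all dimensions (see Theorem~\ref{main}). Along the way we prove two necessary conditions for extendibility that apply to general spacetimes (see Theorems~\ref{geodesics} and~\ref{volume}).

The family was found by Myers and Perry \cite{MP} for vanishing cosmological constant, and by Gibbons, L\"u, Page and Pope \cite{GLPP} in general. Fix $D=d+1\ge4$, a mass parameter $\mu>0$, a number $\lambda\in\R$ and a skew-symmetric $d\times d$ matrix $A$. The eigenvalues $\pm\sqrt{-1}\,a_i$ of $A$ give the rotation parameters $a_i$. Put
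\[
B=-A^2,\qquad \Xi=1+\lambda B,\qquad z=\dim\ker A,
\]
and assume, as usual, that $\Xi$ is positive definite. For $n\in\Sph^{d-1}$ and $x=r^2$ let
\begin{gather*}
\kappa=1-\lambda x,\qquad \Pi=\prod_{a_i\ne0}(x+a_i^2),\qquad P=r^z\Pi,\qquad \Delta=\kappa P-\mu x,\\
S=\ip{(x+B)^{-1}n}{n},\qquad U=PS,\qquad W=\ip{\Xi^{-1}n}{n}.
\end{gather*}
In Boyer--Lindquist coordinates the metric is
\begin{equation}\label{metric}
g=g_0+\frac{\mu}{U}\,\omega^2+\frac{U}{4\Delta}\,dx^2,\qquad \omega=W\,dt+\ip{\Xi^{-1}An}{dn},
\end{equation}
where
\begin{equation}\label{g0}
g_0=-\kappa W\,dt^2+\ip{\Xi^{-1}(x+B)\,dn}{dn}+\frac{\lambda\kappa}{W}\ip{\Xi^{-1}Bn}{dn}^2 .
\end{equation}
It satisfies $\operatorname{Ric}=(D-1)\lambda g$. When $z\in\{0,2\}$, which happens only in odd dimensions, we assume that it describes a black hole:
\begin{equation}\label{BH}
\Delta(x_+)=0\quad\text{and}\quad\Delta'(x_+)\ge0\qquad\text{for some }x_+>0 .
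\end{equation}
For $\lambda\le0$ this says that there is a horizon. For $\lambda>0$ it says that there is one besides the cosmological horizon, counting multiplicity. For other values of $z$ we need no such assumption. The maximal analytic extension of \eqref{metric} is described in Section~\ref{secM}.

Sbierski \cite{Sb1,Sb2} proved $C^0$-inextendibility for $A=0$ and $\lambda=0$ in all dimensions. Mosani \cite{Mosani} and Gunara \cite{Gu1} extended his argument to static warped product black holes, including ones with a cosmological constant. Gunara \cite{Gu2} recently settled the Kerr case $D=4$, $\lambda=0$, by inserting a closed causal curve into a timelike curve near the ring; see \cite{KN} for charged deformations. To our knowledge the question was open for all rotating members of the family with $D\ge5$ or $\lambda\neq0$.

\begin{thm}\label{main}
Let $D\ge4$, $\mu>0$ and $\Xi>0$, and assume \eqref{BH} if $z\in\{0,2\}$. Then the maximal analytic extension of \eqref{metric} is $C^0$-inextendible.
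\end{thm}

The four-dimensional case reads as follows.

\begin{cor}
The maximal Kerr--de Sitter and Kerr--anti-de Sitter spacetimes are $C^0$-inextendible for every positive mass and every rotation parameter $a$ with $1+\Lambda a^2/3>0$.
\end{cor}

The nature of the singularity depends on $z$. For $z=1$ it is a ring, as in Kerr. For $z\in\{0,2\}$ the metric continues to $r^2<0$ and ends on a timelike hypersurface. For $z\ge3$ it ends on the spacelike hypersurface $r=0$.

Galloway, Ling and Sbierski \cite{GLS}, for globally hyperbolic spacetimes, and Minguzzi and Suhr \cite{MS} in general, proved that some timelike geodesic reaches the boundary of any $C^0$ extension. We treat the rings with the following strengthening.

\begin{thm}\label{geodesics}
Let $\Mt$ be a $C^0$ extension of a smooth Lorentzian manifold $M$. The set of points from which a timelike geodesic of finite length runs in $M$ to a point of $\partial M$ is not contained in a set of measure zero.
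\end{thm}

This is proven in Section~\ref{secGeo}. The timelike singularities lie in stationary regions, where we use the next theorem. It is proven in Section~\ref{secVol}.

\begin{thm}\label{volume}
Let $(V,g)$ be a smooth connected Lorentzian manifold of dimension $D$ with a complete Killing field $K$ such that $g(K,K)\le-1$. Consider the Riemannian metric
\[
h=g-2\,g(K,\cdot)^2/g(K,K).
\]
Suppose that a timelike curve $\gamma:[0,1)\to V$ converges in some $C^0$ extension of $V$. Then there is $\epsilon>0$ such that, whenever $s_k\to1$ and $d_h(p_k,\gamma(s_k))<\epsilon$,
\[
\liminf_{k\to\infty}\ \vol B_h(p_k,\delta)=O(\delta^D)\qquad\text{as }\delta\to0 .
\]
\end{thm}

A different volume obstruction, which compares the volume of a diamond with its time separation, was introduced by Le \cite{Le}.

At a spacelike singularity the proofs in \cite{Sb1,Sb2,Gu1} use that points with different values of $t$ move infinitely far apart in the slices $r=\mathrm{const}$ as $r\to0$. Rotation destroys this property (see Example~\ref{ex-shortcut}). In Section~\ref{secSpace} we replace it with an argument based on the coarea formula and topological dimension. Theorem~\ref{main} is then deduced in Section~\ref{secMain}.

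Timelike curves are piecewise $C^1$, with the two tangents at a corner in the same cone. The letters $c$ and $C$ denote positive constants, and $\asymp$ means equality up to such constant factors.

\section{Examples}

The first example explains the form of Theorems~\ref{geodesics} and~\ref{volume}. The second shows what changes at a spacelike singularity when the black hole rotates.

\begin{example}
Remove the origin from Minkowski space. Each point timelike related to the origin emits exactly one incomplete timelike geodesic. The initial velocities of these geodesics form a set of measure zero, so Theorem~\ref{geodesics} has to concern starting points and not velocities. With $K=\partial_t$ the metric $h$ is Euclidean, so the exponent in Theorem~\ref{volume} cannot be raised.
\end{example}

\begin{example}\label{ex-shortcut}
Let $\lambda=0$ and $D\ge6$, with a single nonzero rotation parameter $a$, so that $z\ge3$. If $me^{i\varphi}$ is the component of $n$ in the plane of rotation, then $\omega=dt+am^2d\varphi$, and $g(\partial_t,\partial_t)\to\infty$ as $r\to0$. Now fix $r$ and $m$, and let $\varphi$ decrease by $2\pi$ while keeping $\omega=0$. This curve joins $(t,n)$ to $(t+2\pi am^2,n)$, and its length is at most $2\pi m\sqrt{r^2+a^2}$. The distance between these two points in the slice therefore stays bounded as $r\to0$.
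\end{example}

\section{The Maximal Extension and Its Incomplete Geodesics}\label{secM}

This section has three parts. We invert the metric, we continue it across its horizons, and we determine in Proposition~\ref{ends} where a timelike geodesic of finite length can end. The first two parts follow Carter \cite{Carter} and Myers and Perry \cite{MP}; see also \cite{GK} for the region $r^2<0$.

\subsection{The Inverse Metric}

Split $\R^d$ into $A$-invariant coordinate planes, and one line if $d$ is odd, so that $B=\operatorname{diag}(b_1\le\dots\le b_d)$. Let $\Tor$ be the torus of rotations of these planes. Then $\R\times\Tor$ acts by isometries, with $\R$ translating $t$. Write $n=(\nu,\zeta)$ with $\nu\in\ker A=\R^z$.

We regard vector fields as linear functions on the cotangent bundle. Put $L_{ij}=n_i\partial_j-n_j\partial_i$ and $L^2=\sum_{i<j}L_{ij}^2$. On a slice $x=\mathrm{const}$ we have
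\begin{equation}\label{g0inv}
Sg_0^{-1}=\kappa\sum_{i<j}\frac{L_{ij}^2}{(x+b_i)(x+b_j)}+S\Big(\lambda L^2-\frac{\partial_t^2}{\kappa W}\Big).
\end{equation}
To check this, represent a covector on the sphere by $p\perp n$ and let $S'=\kappa S+\lambda$. Since $\Xi(x+B)^{-1}=\kappa(x+B)^{-1}+\lambda$, the second term of \eqref{g0} has determinant $S'P^2/\det\Xi$ and inverse
\[
\kappa\ip{(x+B)^{-1}p}{p}+\lambda|p|^2-(\kappa^2/S')\ip{(x+B)^{-1}n}{p}^2 .
\]
Adding the third term, which has rank one, multiplies the determinant by $S/(WS')$ and replaces $\kappa^2/S'$ by $\kappa/S$. Now \eqref{g0inv} follows from Lagrange's identity
\begin{equation}\label{lagrange}
\sum_{i<j}\frac{L_{ij}^2}{(x+b_i)(x+b_j)}=S\ip{(x+B)^{-1}p}{p}-\ip{(x+B)^{-1}n}{p}^2 .
\end{equation}
If $x+B>0$, the right side of \eqref{lagrange} is $S\min_s\ip{(x+B)^{-1}(p+sn)}{p+sn}$. So if also $\kappa>0$, then
\begin{equation}\label{positive}
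g_0^{-1}\ge\frac{1+\lambda b_d}{x+b_d}\,L^2-\frac{\partial_t^2}{\kappa W}.
\end{equation}

The vector field $\ell=\kappa^{-1}\partial_t-(x+B)^{-1}An$ satisfies
\begin{equation}\label{ell}
g_0(\ell,\cdot)=-\omega,\qquad \omega(\ell)=xS/\kappa .
\end{equation}
Let $g_1=g_0+(\mu/U)\omega^2$ be the metric of the slice. A second rank one inversion gives
\begin{equation}\label{ginv}
g_1^{-1}=g_0^{-1}-\frac{\mu\kappa}{S\Delta}\,\ell^2,\qquad
g_1^{-1}(\omega,\omega)=-\frac{xU}{\Delta},\qquad
g^{-1}=g_1^{-1}+\frac{4\Delta}{U}\,\partial_x^2,
\end{equation}
and
\begin{equation}\label{dvol}
d\vol_g=\tfrac12(\det\Xi)^{-1/2}\,|U|\,dt\,dx\,d\vol_{\Sph^{d-1}} .
\end{equation}

Suppose that $z\in\{0,2\}$. Then $d=2N$, and we order $a_1^2\le\dots\le a_N^2$, so that $a_2\ne0$, and $a_1=0$ exactly when $z=2$. Writing $n=(m_1e^{i\varphi_1},\dots,m_Ne^{i\varphi_N})$ with $m_i\ge0$, we have
\[
U=\sum_i m_i^2\prod_{j\ne i}(x+a_j^2).
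\]
The roots of this monic polynomial interlace the numbers $-a_i^2$. Its largest root $x_*$ is thus a continuous function of $m=(m_i)$ with values in $[-a_2^2,-a_1^2]$. If $z=2$, then $x_*=0$ exactly when $\nu=0$.

\begin{lem}\label{sign}
Let $z\in\{0,2\}$ and assume \eqref{BH}. Then $\Delta>0$ on $[-a_2^2,0)$. Moreover, $\Delta(0)>0$ if $z=0$, and $\Pi(0)<\mu$ if $z=2$.
\end{lem}

\begin{proof}
Let $f=\kappa\prod_{j\ge2}(x+a_j^2)$, so that $\Delta/x=(1+a_1^2/x)f-\mu$. By \eqref{BH} we have $0<f(x_+)\le\mu$ and $f'(x_+)\ge0$. On $(-a_2^2,x_+]$ the function $f$ is positive and strictly log-concave, hence increasing. So $0\le f<\mu$ on $[-a_2^2,0]$. The claims follow, since $\Delta=a_1^2f+x(f-\mu)$.
\end{proof}

We choose a radial coordinate $\rho$ and a domain $\Dom$ for $(\rho,n)$ as follows:
\[
\begin{array}{lll}
z=1:&\rho=r\in\R,&\Dom=\{(r,\nu)\neq(0,0)\};\\
z\in\{0,2\}:&\rho=x,&\Dom=\{x>x_*\};\\
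z\ge3:&\rho=r,&\Dom=\{r>0\}.
\end{array}
\]
A \emph{horizon} is a value of $\rho$ at which $x>0$ and $\Delta=0$. By \eqref{metric}, \eqref{dvol} and Lemma~\ref{sign}, the metric is analytic and nondegenerate on $\R\times\Dom$, except at the horizons and, when $z=2$, at $x=0$.

\subsection{Crossing the Horizons}\label{secHor}

First let $z=2$ and write $\psi=\varphi_1$. Near $x=0$ we have $\Delta=x(\kappa\Pi-\mu)$ and
\begin{equation}\label{misner}
Ug^{-1}=4\Delta\,\partial_x^2+\frac{\kappa\Pi}{x}\,\partial_\psi^2+\text{analytic terms tangent to the slices}.
\end{equation}
Replacing $\psi$ by $\psi+k\log|x|$, where $4k^2(\mu-\Pi(0))=\Pi(0)$, removes the pole and preserves \eqref{dvol}. We join the regions $x>0$ and $x<0$ by this chart, with either sign of $k$. The hypersurface $\{x=0,\ \nu\ne0\}$ is then null, and its generators are the closed orbits of $\partial_\psi$. We call it the \emph{Misner hypersurface}.

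Now let $z$ be arbitrary and let $x_0$ be a horizon, so that $\kappa P>0$ nearby. Write $\kappa\ell=\partial_t+\Omega_x$, where $\Omega_x$ is a generator of $\Tor$, and let $\chi=(\mu P/\kappa)^{1/2}/(2\Delta)$. Then
\begin{equation}\label{horizon}
Sg^{-1}=Sg_0^{-1}+\frac{4\Delta}{P}\Big(\partial_x^2-\chi^2(\partial_t+\Omega_x)^2\Big),
\end{equation}
and the first term is analytic and invariant under $\R\times\Tor$.

In the two \emph{Eddington--Finkelstein charts} one replaces $(t,n)$ by coordinates that are constant along $\partial_x\pm\chi(\partial_t+\Omega_x)$. The second term of \eqref{horizon} becomes $(4\Delta/P)\,\partial_x\big(\partial_x\mp2\chi(\partial_t+\Omega_x)\big)$, which is analytic. If $x_0$ is a simple zero, both charts are part of a \emph{Kruskal chart}. There one takes sphere coordinates that are constant along $\partial_t+\Omega_{x_0}$, together with Kruskal coordinates for $(4\Delta/P)(\partial_x^2-\chi^2\partial_t^2)$. The remaining terms are analytic because $(\Omega_x-\Omega_{x_0})/\Delta$ is. In each chart \eqref{dvol} shows that the metric is nondegenerate.

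To assemble these charts, choose a static metric in the variables $(t,\rho)$ whose inverse is $(4\Delta/P)(\partial_x^2-\chi^2\partial_t^2)$ near each horizon and which has no other horizons. Its simply connected block extension \cite{Walker} is a Hausdorff surface made of copies of the strips between horizons. At every horizon bounding it, each strip is continued across both null lines and, for a simple zero, across the bifurcation point. The charts at different components of the horizon set overlap only within strips, so the coordinate changes above define an $\Sph^{d-1}$-bundle over this surface. The \emph{maximal analytic extension} $(M,g)$ is the open subset of this bundle where $(\rho,n)\in\Dom$. Its parts over the strips are called \emph{blocks}. The group $\R\times\Tor$ acts on all of $M$.

\subsection{Timelike Geodesics of Finite Length}

The geodesic equation is known to separate \cite{Carter,FKK}. We need a form of this fact that remains valid when rotation parameters vanish or coincide, so we use a generating function like the one for the Neumann problem \cite{Moser}. For a constant $w$, let $Q_w$ be the expression $S(g_0^{-1}+1)$, as given by \eqref{g0inv}, with $x$ replaced by $w$.

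\begin{lem}\label{integrals}
Each $Q_w$ is constant along unit speed timelike geodesics of $M$, and along them
\begin{equation}\label{radial}
U^2\dot x^2=R:=4P(\mu\kappa\,\ell^2-\Delta Q_x).
\end{equation}
Here $\ell$ is evaluated on the momentum, so that $R$ depends only on $\rho$ and on constants of motion.
\end{lem}

\begin{proof}
We claim that the $Q_w$ Poisson commute on $T^*\Sph^{d-1}$ for each fixed value $E$ of $\partial_t$. The claim makes sense for any diagonal $B$, so by continuity we may take the $b_i$ distinct. Let $w_1,\dots,w_{d-1}$ be the zeros of $S_w=\ip{(w+B)^{-1}n}{n}$. They are local coordinates on a dense open subset of the sphere, with $\partial n/\partial w_s=\frac12(w_s+B)^{-1}n$. If $\pi_s$ are the conjugate momenta, \eqref{lagrange} gives $Q_{w_s}=-4(1-\lambda w_s)\pi_s^2$.

Since $S_{1/\lambda}=\lambda W$ when $\lambda\ne0$, the function
\[
\Big(Q_w+\frac{\lambda E^2}{1-\lambda w}\Big)\det(w+B)
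\]
is a polynomial $(1-E^2)w^{d-1}+\sum_{j\le d-2}k_jw^j$. Its value at $w_s$ depends only on $(w_s,\pi_s)$. Hence $\theta_s=\sum_jw_s^j\,dk_j$ is a combination of $dw_s$ and $d\pi_s$. The forms $\theta_s$ are therefore mutually orthogonal for the Poisson tensor, and by Vandermonde each $dk_j$ is a combination of them. This proves the claim.

As $Q_w$ is also invariant under $\R\times\Tor$, it commutes with
\[
S(g^{-1}+1)=Q_x+\frac{4\Delta}{P}\,\partial_x^2-\frac{\mu\kappa}{\Delta}\,\ell^2 .
\]
So it is conserved on $\{g^{-1}=-1\}$. By invariance it extends continuously to the charts of Section~\ref{secHor}. Setting the last display equal to zero gives \eqref{radial}.
\end{proof}

\begin{prop}\label{ends}
Let $\gamma:[0,\tau_*)\to M$ be a unit speed timelike geodesic with $\tau_*<\infty$ and with no accumulation point in $M$ as $\tau\to\tau_*$. Then one of the following holds.
\begin{itemize}
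\item[(a)] $z=1$, and $\gamma$ lies in the set $\{r\nu=0\}$.
\item[(b)] $z\in\{0,2\}$, $\liminf(x-x_*)=0$, and for some $c>0$ we eventually have $x<-c$ and $x_*\le-4c$.
\item[(c)] $z\ge2$, $r$ eventually decreases to $0$, and $\liminf|\nu|=0$ if $z=2$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Bounds.} Conservation of $Q_w$ for one small $w>0$, together with \eqref{positive}, shows that $L^2$ is bounded along $\gamma$. For large $x$ we have $Q_x=O(1/x)$, so $R=O(P^2)$ and $\dot x=O(x)$. Thus $x$ is bounded. Also $\dot\rho^2=-g^{\rho\rho}(1+g_1^{-1})$, and both $g^{\rho\rho}$ and $g^{\rho\rho}g_1^{-1}$ are smooth on $\Dom$. So $\dot\rho$ is bounded while $(\rho,n)$ is in any given compact subset of $\Dom$.

\emph{The geodesic approaches $\partial\Dom$.} Suppose that $(\rho,n)$ stays in a compact subset of $\Dom$. Then $\rho$ has a limit. If the Boyer--Lindquist coordinates are regular at this limit, the velocity is bounded and $\gamma$ converges in $M$. If $z=2$ and $x\to0$, then $\dot t$ is bounded by \eqref{misner}, so $\gamma$ accumulates on the Misner hypersurface.

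It remains to consider a limit at a horizon $x_0$. In the parameter $\int d\tau/|U|$, the nonconstant analytic function $x$ solves $(x')^2=R$ and $x''=R'/2$, and it reaches $x_0$ in finite time. Hence $R$ and $R'$ do not both vanish at $x_0$, and $\gamma$ eventually stays in one block. If $\ell=0$ at $x_0$, then $R'(x_0)\ne0$ forces $x_0$ to be a simple zero of $\Delta$. Then $\ell/\Delta$ is bounded, $t$ and $n$ converge, and $\gamma$ converges to a point of the bifurcation sphere. If $\ell\ne0$ at $x_0$, then \eqref{ginv} and \eqref{radial} give
\[
(\dot t,\dot n)=\pm\chi\,\dot x\,(\partial_t+\Omega_x)+O(1)
\]
with a fixed sign, so $\gamma$ converges in an Eddington--Finkelstein chart. All these outcomes are excluded. So $(\rho,n)$ tends to a point of $\partial\Dom$ along some sequence $\tau_k\to\tau_*$.

\emph{The case $z\ge2$ or $z=0$.} For $z\ge2$ and small $r>0$ we have $\Delta<0$, so $r$ is strictly monotone along timelike curves there. This gives (c) when $z\ge3$.

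Let $z=2$, and let $J$ be the conserved momentum of $\partial_\psi$. Then $|J|\le C|\nu|$ and $g(\partial_\psi,\partial_\psi)=x|\nu|^2$. If $J=0$, then $\gamma$ avoids $\{x\le0\}$, where $\partial_\psi$ is causal and nonzero. So $x\to0$ and $\nu\to0$ along $\tau_k$, and (c) holds.

If $J\neq0$, or if $z=0$, then $x_*\le-4c$ along $\gamma$ for some $c>0$. By the bound on $\dot\rho$, the function $x$ crosses $[-2c,-c]$ only finitely often. This gives (b).

\emph{The case $z=1$.} Put $F=xS$ and expand $Q_w=C_{-1}/w+C_0+O(w)$. The coefficients are conserved, and
\[
C_{-1}=\sum_{j>1}\frac{L_{1j}^2}{b_j}+\nu^2\Big(\lambda L^2+1-\frac{E^2}{W}\Big).
\]
Equation \eqref{radial} becomes
\[
F^2\dot r^2=\widetilde R(r):=\frac{\mu\kappa r}{\Pi}\,\ell^2-\Big(\kappa-\frac{\mu r}{\Pi}\Big)\,xQ_x .
\]
Along $\tau_k$ both $r$ and $\nu$ tend to zero. Thus $C_{-1}\ge0$ and $-C_{-1}=\widetilde R(0)\ge0$. So $C_{-1}=0$, and $|L_{1j}|\le C|\nu|$ along all of $\gamma$. By \eqref{g0inv} and \eqref{ginv} this implies $F|\dot\nu|\le C|\nu|$.

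Suppose that neither $\nu$ nor $r$ vanishes identically. By Gr\"onwall's inequality the parameter $\sigma=\int d\tau/F$ tends to infinity. We have $\int r^2d\sigma\le C\tau_*$, and $dr/d\sigma$ is bounded near $r=0$, so $r\to0$. Then $d^2r/d\sigma^2\to\widetilde R'(0)/2$, which must vanish. Hence $\ell=0$ at $x=0$, and $\widetilde R=-C_0r^2+O(r^3)$. It follows that $C_0\le0$.

On the other hand, along a subsequence of $\tau_k$ the slice momenta converge, modulo translation in $t$, to a covector $\xi$ on the equator $\{\nu=0\}=\R\times\Sph^{d-2}$. Formulas \eqref{g0inv}--\eqref{ell} hold on the equator at $x=0$, with $B$ replaced by its invertible part. They show that $g_0$ is Lorentzian there, that $\omega$ is null, and that $g_0^{-1}(\omega,\xi)=0$. So $g_0^{-1}(\xi,\xi)\ge0$, and
\[
C_0=\ip{B^{-1}\zeta}{\zeta}\,\big(g_0^{-1}(\xi,\xi)+1\big)>0 .
\]
This contradiction proves (a).
\end{proof}

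\section{Every Extension Is Reached by Many Geodesics}\label{secGeo}

In this section $\Mt$ is a $C^0$ extension of an arbitrary smooth Lorentzian manifold $M$. We set up the charts used in the rest of the paper and then prove Theorem~\ref{geodesics}.

\subsection{Charts in the Extension}

By continuity of the metric, each point of $\Mt$ is the center of a chart $(T,y)$ onto the unit ball $\mathbb B_1\subset\R\times\R^d$ with the following properties:
\begin{itemize}
\item the coefficients of the metric are bounded;
\item nonzero vectors with $|dy|\le\frac12|dT|$ are timelike;
\item causal vectors satisfy $|dy|\le2|dT|$.
\end{itemize}
We call such a chart \emph{good}, and time orient it by $T$. We call $\partial_T$ \emph{vertical} and write $\mathbb B_\epsilon$ for the concentric ball of radius $\epsilon$. If a future causal curve runs from $p$ to $q$ within the chart, then
\begin{equation}\label{antilip}
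|q-p|\le\sqrt5\,\big(T(q)-T(p)\big).
\end{equation}
In the language of \cite{CGM}, $T$ is anti-Lipschitz. In particular the chart contains no closed causal curve. The next lemma is a version of an argument of Sbierski \cite{Sb1}.

\begin{lem}\label{confine}
Let $\epsilon<1/6$. Let $\beta_a:[0,1]\to\Mt$ be timelike curves with endpoints in $\mathbb B_\epsilon$, depending continuously on a parameter $a$ in a connected space. If one of them lies in the chart, then all of them lie in $\mathbb B_{6\epsilon}$.
\end{lem}

\begin{proof}
By \eqref{antilip}, $\beta_a$ lies in the open ball $\mathbb B_1$ if and only if it lies in the closed ball of radius $(1+2\sqrt5)\epsilon$. So the set of such $a$ is open and closed.
\end{proof}

\subsection{Proof of Theorem~\ref{geodesics}}

We use the following fact about continuous metrics \cite[Proposition 2.10 and Theorem 2.55]{Min}. Every point has arbitrarily small neighborhoods $\mathcal V$ in which any two causally related points are joined by a Lipschitz causal curve of maximal length among those in $\mathcal V$.

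\begin{proof}
Take such a $\mathcal V$ inside a good chart centered at $b\in\partial M$, and let $b^-$ lie slightly below $b$. If $b^-\in M$, put $q=b$ and let $O\subset M$ be a small ball about $b^-$. Otherwise put $q=b^-$, let $O\subset M$ be a small ball close to $b$, and replace $T$ by $-T$. In both cases $q\notin M$, and the straight segments from $O$ to $q$ are future timelike and lie in $\mathcal V$.

For $p\in O$ let $u(p)<\infty$ be the maximal length of a causal curve in $\mathcal V$ from $p$ to $q$. The function $u$ is monotone on each vertical segment in $O$, so $\partial_Tu$ exists and is finite at almost every point of the segment. By Fubini's theorem, the set of all such points is not contained in a set of measure zero.

Let $p$ be such a point and take a maximizer from $p$ to $q$. Until it first meets $\partial M$, it maximizes length for a smooth metric, so it is a causal geodesic of finite length. Suppose that this geodesic is null, and pick $p'\ne p$ on it in a small convex normal neighborhood of $p$. The squared interval to $p'$ has nonzero derivative at $p$ in the timelike direction $\partial_T$. Hence for small $\delta>0$ the geodesic from $p-\delta\partial_T$ to $p'$ is timelike, of length at least $c\sqrt\delta$. Continuing along the maximizer, we obtain
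\[
u(p-\delta\partial_T)\ge u(p)+c\sqrt\delta .
\]
This contradicts the choice of $p$, so the geodesic is timelike.
\end{proof}

\section{The Timelike Singularities Have Too Much Volume}\label{secVol}

We first prove Theorem~\ref{volume}. The plan is to trap Killing orbits in a good chart, then to trap $h$-balls in causal diamonds along these orbits, and finally to differentiate the chart time along a limit of the orbits. A Riemannian metric of the form $h$ is also combined with an anti-Lipschitz time function in \cite{SS}. The device of absorbing a Killing displacement in an earlier part of a curve appears in \cite{Gu2}. In Section~\ref{secOdd} we show that the conclusion of the theorem fails at the timelike singularities of \eqref{metric}.

\subsection{Proof of Theorem~\ref{volume}}

\begin{proof}
Take a good chart centered at the limit of $\gamma$. We may assume that $K$ and $\gamma'$ lie in the same cone. Let $\phi_u$ be the flow of $K$. It preserves $h$, and $h$ has the same volume measure as $g$.

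We first claim that for $\eta<1/6$,
\begin{equation}\label{diamond}
\phi_{[-2\delta,2\delta]}(p)\subset\mathbb B_\eta\ \Longrightarrow\
\begin{cases}B_h(p,\delta)\subset\mathbb B_{6\eta},\\
\vol B_h(p,\delta)\le C\,|T(\phi_{2\delta}p)-T(\phi_{-2\delta}p)|^D.\end{cases}
\end{equation}
Given $q\in B_h(p,\delta)$, let $\sigma:[0,\delta]\to V$ run from $p$ to $q$ with $h$-speed at most $1$. If $|v|_h\le1$, then $v+2K$ is timelike. So for $0\le a\le\delta$ the curves
\[
\beta_a(s)=\phi_{2s}\big(\sigma(\min\{a,\delta-|s|\})\big),\qquad |s|\le\delta,
\]
are timelike, with endpoints $\phi_{\pm2\delta}p$. The curve $\beta_0$ is the orbit segment, and $\beta_\delta$ passes through $q$. Now \eqref{diamond} follows from Lemma~\ref{confine} and \eqref{antilip}.

Next let $\eta=1/250$, and choose $s'<s''<1$ with $\gamma([s',1))\subset\mathbb B_\eta$. Let $\theta$ be a smooth function with $\theta(s')=0$ and $\theta=1$ on $[s'',1)$. By compactness of $[s',s'']$ there is $a_0>0$ such that $s\mapsto\phi_{-a\theta(s)}\gamma(s)$ is timelike on $[s',1)$ for all $a\in[0,a_0]$. Stop this curve at some $s>s''$, and then follow the orbit of $K$ from $\phi_{-a}\gamma(s)$ to $\gamma(s)$. As $a$ varies, this is a family of timelike curves with fixed endpoints, starting from $\gamma|_{[s',s]}$. Lemma~\ref{confine} gives
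\[
\phi_{[-a_0,0]}(\gamma(s))\subset\mathbb B_{6\eta}\qquad\text{for all }s>s''.
\]

Put $\epsilon=a_0/8$ and $I=[-3a_0/4,-a_0/4]$, and let $p_k$ be as in the theorem. For $u\in I$ and large $k$, \eqref{diamond} gives $\phi_up_k\in B_h(\phi_u\gamma(s_k),\epsilon)\subset\mathbb B_{36\eta}$. The functions $u\mapsto T(\phi_up_k)$ are therefore monotone and uniformly bounded on $I$. By Helly's theorem a subsequence converges pointwise to a monotone function $f$. Choose an interior point $u$ of $I$ at which $f$ is differentiable. Applying \eqref{diamond} at $\phi_up_k$, we find
\[
\liminf_k\ \vol B_h(p_k,\delta)\le C\,|f(u+2\delta)-f(u-2\delta)|^D=O(\delta^D).\qedhere
\]
\end{proof}

\subsection{Volume near the Singularity}\label{secOdd}

We return to the maximal analytic extension $M$ of \eqref{metric}.

\begin{prop}\label{timelike}
A timelike curve with the behavior in Proposition~\ref{ends}(b) does not converge in any $C^0$ extension of $M$.
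\end{prop}

\begin{proof}
Suppose that such a curve $\gamma$ converges. Let $V$ be the component of $\{x<-c\}\subset M$ that contains its tail. Define
\[
K=\partial_t-B^{-1}An\quad\text{if }z=0,\qquad K=\partial_\psi\quad\text{if }z=2 .
\]
Then $\omega(K)=0$, and $g(K,K)$ equals $x\ip{B^{-1}n}{n}$ or $x|\nu|^2$ respectively. In the second case $|\nu|$ is bounded below on $V$, because $x_*<-c$ there. So Theorem~\ref{volume} applies to a multiple of $K$, and provides $\epsilon>0$. We have
\begin{equation}\label{h}
h=\frac{U}{4\Delta}\,dx^2+\frac\mu U\,\omega^2+h_0,\qquad h_0=g_0-2\,\frac{g_0(K,\cdot)^2}{g_0(K,K)} .
\end{equation}
Here $h_0$ is bounded and continuous up to $x=x_*$, and $\Delta$ is bounded below by Lemma~\ref{sign}. Note that $\omega$ vanishes on paths along which only $m$ changes.

\emph{Moving to a generic point.} Choose $s_k$ so that the coordinates $(x,m)$ of $\gamma(s_k)$ converge to a point $(x_*(m^\infty),m^\infty)$. Let $m^0$ be close to $m^\infty$, with all entries positive. Starting from $\gamma(s_k)$, raise $x$ slightly, move $m$ to $m^0$, and then lower $x$ to $x_*(m^0)+1/k$. Call the resulting point $p_k$. By \eqref{h} we can arrange that $d_h(p_k,\gamma(s_k))<\epsilon$ for all large $k$.

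\emph{Killing directions of vanishing length.} Let $\mathfrak a\cong\R^{N+1}$ be the span of $\partial_t$ and the $\partial_{\varphi_i}$. Let $H\subset\mathfrak a$ be the kernel of $\omega$ at $m^0$. It has dimension $N$, does not depend on $x$, and contains $K$. We claim that there are $j\ge1$ and a $j$-dimensional subspace $Z\subset H$ such that
\begin{itemize}
\item[(i)] $x_*$ is smooth and $U\asymp(x-x_*)^j$ near $(x_*(m^0),m^0)$;
\item[(ii)] $g_0(Z,H)=0$ at $(x_*(m^0),m^0)$, so that $h_0$ vanishes on $Z$ there.
\end{itemize}
If $a_1^2<a_2^2$, then $x_*(m^0)$ lies in $(-a_2^2,-a_1^2)$ and is a simple zero of $S$. We take $j=1$ and let $Z$ be spanned by $\ell$, with $x$ frozen at $x_*(m^0)$. The claim then follows from \eqref{ell}. Otherwise let $j+1$ be the multiplicity of $a_1^2$ among the $a_i^2$. Then $x_*=-a_1^2$ is a root of $U$ of order $j$. We take $Z=H\cap\operatorname{span}(\partial_{\varphi_1},\dots,\partial_{\varphi_{j+1}})$, and (ii) follows from \eqref{g0}.

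\emph{The volume estimate.} Fix a small $\delta>0$ and put $\eta=\delta^{2/(j+2)}$, which is much larger than $\delta$. Starting at $p_k$, make the following moves in order:
\begin{enumerate}
\item flow by an element of $Z$ of norm at most $1$;
\item flow by an element of $H\cap Z^\perp$ of norm at most $\delta$;
\item raise $x$ to a value in $x_*(m^0)+[\eta,2\eta]$;
\item change $m$ by at most $\delta$;
\item change $t$ by at most $\delta\eta^{j/2}$.
\end{enumerate}
Norms and complements in $\mathfrak a$ are Euclidean here. By (ii), the $h$-length of the first move tends to $0$ as $k\to\infty$. By (i), $U\asymp\eta^j$ during the last two moves. So by \eqref{h} each move has $h$-length at most $C\delta$ once $k$ is large. By \eqref{dvol}, the volume of the set of points reached is at least a constant times
\[
\eta^j\cdot\delta^{N-j}\cdot\eta\cdot\delta^{N-1}\cdot\delta\eta^{j/2}=\delta^{\,D-j^2/(j+2)},
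\]
where we used $D=2N+1$. Thus $\liminf_k\vol B_h(p_k,C\delta)\ge c\,\delta^{D-j^2/(j+2)}$, which contradicts Theorem~\ref{volume}.
\end{proof}

\section{The Spacelike Singularities Admit No Extension}\label{secSpace}

Let $z\ge2$. Fix a block that reaches $r=0$, choose $r_0>0$ small, and consider the region
\[
M_0=\{0<r<r_0\}=(0,r_0)\times\Sigma,\qquad\Sigma=\R\times\Sph^{d-1}\subset\R^{1+d},
\]
time oriented so that $r$ decreases to the future. We write $X=(t,n)$ and $Y=(t,\zeta)$. A point $e\in\{0\}\times\Sigma$ is called an \emph{end}. It is \emph{singular} if $z\ge3$ or if $\nu(e)=0$. To keep two notions of limit apart, we say that points of $M_0$ \emph{tend to} $e$ in $[0,r_0)\times\Sigma$, and \emph{converge to} $b$ in $\Mt$.

\begin{prop}\label{spacelike}
A timelike curve in $M_0$ that tends to a singular end does not converge in any $C^0$ extension $\Mt$ of $M$.
\end{prop}

In Section~\ref{secControl} we deform timelike curves near an end. In Section~\ref{secGraph} we deduce that the boundary is locally a Lipschitz graph, whose points are determined by their ends. The contradiction is reached in Section~\ref{secCoarea}.

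\subsection{Timelike Curves near an End}\label{secControl}

Put $F=xS=|\nu|^2+x\ip{(x+B)^{-1}\zeta}{\zeta}$. The function $\Delta/x$ is smooth and negative for $r\in[0,r_0]$, by Lemma~\ref{sign} if $z=2$. On $M_0$ we have
\[
g=-\alpha^2F\,dr^2+g_1,\qquad \alpha^2=P/|\Delta|\asymp r^{z-2},
\]
and $g_1$ is Riemannian. By \eqref{g0inv} and \eqref{ginv},
\begin{equation}\label{G}
Fg_1^{-1}=G+r^{-2}\sum_{i<j\le z}L_{ij}^2,
\end{equation}
where $G$ is smooth on $[0,r_0]\times\Sigma$ and independent of $t$. Moreover $G\ge0$. Indeed, where $\nu\ne0$ the metric $g_1$ is a warped product whose fiber is the round $\Sph^{z-1}$ of radius $r|\nu|$, and $F\ge|\nu|^2$.

View $G$ as a symmetric matrix on $\R^{1+d}$ with range tangent to $\Sigma$. A nonnegative symmetric matrix function with bounded second derivatives has a Lipschitz square root, with constant controlled by that bound \cite[Theorem 5.2.3]{SV}. Extending $G$ off $\Sigma$ with a cutoff, we see that $G^{1/2}$ is Lipschitz in $X$, uniformly in $r$. By \eqref{G}, a curve $X(r)$ is timelike exactly when
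\begin{equation}\label{control}
\frac{dX}{dr}=\alpha(r)\Big(G^{1/2}(r,X)\,u(r)+\frac1r\sum_{i<j\le z}v_{ij}(r)L_{ij}(X)\Big),\qquad |u|^2+|v|^2<1,
\end{equation}
for some piecewise continuous $u$ and $v$. Hence along causal curves
\begin{equation}\label{speed}
|dY/dr|\le C,\qquad |dX/dr|\le Cr^{z/2-2}.
\end{equation}
So $Y$ has a limit along any causal curve with $r\to0$, and for $z\ge3$ so does $X$. In particular, a curve as in Proposition~\ref{ends}(c) tends to a singular end. Also, the causal curves in $M_0$ between two given points stay in a compact set, and future causal curves in $M_0$ starting at $p$ have length at most $Cr(p)$.

\begin{lem}\label{future}
Let $\gamma$ be a future timelike curve in $M_0$ that tends to an end $e$. Suppose that it converges to a point $b\in\mathbb B_{1/7}$ of a good chart in which it is future directed. Let $\Gamma_k\subset M_0\cap\mathbb B_{1/7}$ be connected sets that meet $\gamma$ and tend uniformly to $e$. Then every accumulation point $b'$ of a sequence $q_k\in\Gamma_k$ satisfies
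\[
|b'-b|\le\sqrt5\,\big(T(b')-T(b)\big).
\]
\end{lem}

\begin{proof}
Write $\gamma$ as $X_\gamma(r)$, and let $u,v$ be its coefficients in \eqref{control}. Fix a point $p$ of $\gamma$ after which $\gamma$ stays in $\mathbb B_{1/7}$, and let $r_1=r(p)/2$. For $q=(r_q,X_q)$ with $r_q<r_1$, solve \eqref{control} on $[r_q,r_1]$ with the same $u,v$ and with $X(r_q)=X_q$. The fields $L_{ij}$ are linear and skew, so they do not contribute to the derivative of $|X-X_\gamma|^2$. Gr\"onwall's inequality gives
\[
|X(r_1)-X_\gamma(r_1)|\le C\,|X_q-X_\gamma(r_q)|,
\]
with $C$ independent of $q$.

For $q$ near $e$ the right side is small. We can then continue the solution from $r_1$ to $p$ by a $C^1$-small perturbation of $\gamma$, interpolating the error linearly and projecting to $\Sigma$. This yields timelike curves $\beta_q$ from $p$ to $q$ that depend continuously on $q$, and $\beta_q$ is a piece of $\gamma$ when $q\in\gamma$. For large $k$, Lemma~\ref{confine} shows that $\beta_q$ lies in the chart for every $q\in\Gamma_k$. By \eqref{antilip}, $|b'-p|\le\sqrt5\,(T(b')-T(p))$. Now let $p$ converge to $b$.
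\end{proof}

\subsection{The Boundary as a Graph}\label{secGraph}

The first part of the next lemma is a variant of the graph description in \cite{GLS,Sb2}. We include the short proof.

\begin{lem}\label{graph}
In a good chart, suppose that the segment $[-2\epsilon,0)\times\{0\}$, with $\epsilon<1/20$, is a future directed curve in $M_0$, and that $0\notin M_0$. Then there are a ball $O\subset\R^d$ about $0$ and a $2$-Lipschitz function $f:O\to(-\epsilon/2,\epsilon/2)$ with $f(0)=0$ such that
\[
\mathcal U=\{(T,y):y\in O,\ -\epsilon<T<f(y)\}\subset M_0\cap\mathbb B_{1/7},
\]
while the graph of $f$ is disjoint from $M_0$. The functions $r$ and $Y$ extend continuously from $\mathcal U$ to the graph, where $r=0$. If $z\ge3$, so does $X$.
\end{lem}

\begin{proof}
Call a piecewise linear path $y(T)$ \emph{steep} if $|dy/dT|\le\frac12$. If a steep path lies in $M_0$, then so does every steep path in the chart with the same endpoints. Indeed, interpolate linearly between the two. The parameters whose paths lie in $M_0$ form an open set, which is closed because these paths stay in a compact subset of $M_0$.

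Choose $O$ of radius less than $\epsilon/4$ so that the segments from $p=(-2\epsilon,0)$ to $\{-\epsilon\}\times O$ lie in $M_0$. Let $f(y)$ be the supremum of all $s\le\epsilon$ with $[-\epsilon,s)\times\{y\}\subset M_0$. Let $-\epsilon+2|y-y'|<s<f(y)$. The steep path with vertices $p$, $(-\epsilon,y)$, $(s,y)$ lies in $M_0$. Hence so does the one with vertices
\[
p,\qquad(-\epsilon,y'),\qquad(s-2|y-y'|,\,y'),\qquad(s,y).
\]
It follows that $f(y')\ge f(y)-2|y-y'|$. As $f(0)=0$, we get $|f|<\epsilon/2$, and so the graph misses $M_0$.

Let $b$ be on the graph. Then $r\to0$ along the vertical segment to $b$, since otherwise the segment would converge in $M_0$ by \eqref{speed}. If $p'$ is on this segment, all points of $\mathcal U$ near $b$ are reached from $p'$ by steep segments in $\mathcal U$. By \eqref{speed}, the functions in question oscillate by at most $Cr(p')^{1/2}$ on these points. This proves continuity.
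\end{proof}

\begin{lem}\label{inverse}
In the setting of Lemma~\ref{graph}, suppose that the vertical segment to a point $b$ of the graph tends to a singular end $e$. Then every sequence in $M_0$ that tends to $e$ converges to $b$.
\end{lem}

\begin{proof}
Otherwise some sequence $q_k$ tends to $e$ and stays outside a small closed ball $\mathcal B\subset(-\epsilon,\epsilon)\times O$ about $b$. Join the vertical segment to $q_k$ by paths in $M_0$ that tend uniformly to $e$. Let $\Gamma_k$ be the initial part of the $k$th path, up to its first point on $\partial\mathcal B$. It misses the graph, so it lies in $\mathcal U$. A subsequence of the endpoints converges to some $b'\in\partial\mathcal B$. This point is on the graph, because $r\to0$.

By Lemma~\ref{graph}, all points of $\mathcal U$ that converge to $b'$ tend to $e$. When $z=2$ we use here that $|\zeta|\to1$ forces $\nu\to0$. We can therefore add short paths to the $\Gamma_k$ so that they also meet the vertical segment to $b'$ and still tend to $e$. Lemma~\ref{future} now applies to both vertical segments. Adding the two inequalities gives $b'=b$, a contradiction.
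\end{proof}

\subsection{Proof of Proposition~\ref{spacelike}}\label{secCoarea}

\begin{proof}
Suppose that a future timelike curve $\gamma$ tends to a singular end $e$ and converges to $b$. Take a good chart centered at $b$ in which $\gamma$ is future directed. From a late point $p$ of $\gamma$, move vertically upwards. This segment has length at most $Cr(p)$ while it is in $M_0$. So it first leaves $M_0$ at a point $b_p$, with $r\to0$ along the way, and $b_p$ converges to $b$ as $p$ does.

\emph{The case $z\ge3$.} Apply Lemma~\ref{graph} in a good chart centered at one of the points $b_p$. Let $X_0(y)\in\Sigma$ be the value of $X$ at $(f(y),y)$, and let $Y_0(y)\in\R^{d-z+1}$ be the value of $Y$. The map $X_0:O\to\Sigma$ is continuous, and it is injective by Lemma~\ref{inverse}. By invariance of domain it is a homeomorphism onto an open set. Choose an open ball $O'$ with $\overline{O'}\subset O$ such that $\nu\ne0$ on $X_0(\overline{O'})$.

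For small $r$, the level set of $r$ in $\mathcal U$ over $O'$ is a smooth graph $T=f_r(y)$, and $f_r\to f$ uniformly as $r\to0$. This graph is spacelike, so $|df_r|\le2$, and its induced metric is at most $C|dy|^2$. Let $Y_r(y)=Y(f_r(y),y)$. Since $F$ is bounded below on these graphs, \eqref{G} bounds the $g_1$-norm of $dY$. By \eqref{ginv}, $g_1^{-1}(\omega,\omega)=\alpha^2F$. Therefore
\[
|dY_r|\le C,\qquad |Y_r^*\omega|\le Cr^{z/2-1}.
\]
Here $\omega$ is regarded as a nowhere vanishing smooth form in the variables $Y$, which is possible because $W=1-\lambda\ip{\Xi^{-1}B\zeta}{\zeta}$.

As $r\to0$ we have $Y_r\to Y_0$ uniformly. So $Y_0$ is Lipschitz on $O'$, the derivatives converge weakly, and $Y_0^*\omega=0$ almost everywhere. Thus $dY_0$ is almost nowhere surjective. By the coarea formula, almost every fiber of $Y_0|_{O'}$ has $(z-1)$-dimensional Hausdorff measure zero.

On the other hand, $Y$ is a submersion on $\Sigma\cap\{\nu\ne0\}$, with fibers $\Sph^{z-1}$. So $Y_0(O')$ is open, and every nonempty fiber of $Y_0|_{O'}$ is homeomorphic to an open subset of $\Sph^{z-1}$. By Szpilrajn's theorem \cite[Chapter VII]{HW}, a separable metric space of topological dimension $z-1$ has positive $(z-1)$-dimensional Hausdorff measure. This is a contradiction.

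\emph{The case $z=2$.} By \eqref{speed}, $|\nu|$ has a limit along the vertical segment from $p$ to $b_p$. Suppose first that this limit is zero for some $p$. Then the segment tends to a singular end. By Lemmas~\ref{graph} and~\ref{inverse}, all points of $M_0$ near this end lie in a compact subset of the chart. The closure of these points in $M$ contains a closed null generator of the Misner hypersurface. This is impossible in a good chart.

So the limit is positive for every late $p$. Then the segment accumulates on the Misner hypersurface, and hence $b_p$ lies on it. The orbit of $\partial_\psi$ through $b_p$ is a closed null curve, so it leaves the chart. Follow it to the past until it first meets $\partial\mathbb B_{1/8}$. For late $p$, \eqref{antilip} shows that $T<-1/30$ there.

Let $p'$ be a point of the vertical segment very close to $b_p$. The corresponding arc of the orbit through $p'$ lies in $M_0\cap\mathbb B_{1/7}$ and also reaches $\{T<-1/30\}$. Let $\Gamma_p$ be the union of this arc and the segment from $p$ to $p'$. It is connected and meets $\gamma$. On it we have $r\le r(p)$ and $|Y-Y(p)|\le Cr(p)$. Since $\nu(e)=0$, the sets $\Gamma_p$ tend uniformly to $e$. This contradicts Lemma~\ref{future}.
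\end{proof}

\section{The Inextendibility Theorem}\label{secMain}

The three obstructions now combine to give the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Mt$ is a $C^0$ extension of $M$. A timelike geodesic of finite length that converges to a point of $\partial M$ has no accumulation point in $M$, so Proposition~\ref{ends} applies to it. Alternative (b) is excluded by Proposition~\ref{timelike}, and alternative (c) by Proposition~\ref{spacelike}. Hence there is no such geodesic unless $z=1$, and in that case all of them start in $\{r\nu=0\}$, which has measure zero. Either way we contradict Theorem~\ref{geodesics}.
\end{proof}

\begin{rmrk}
For $z=1$ the proof uses only Sections~\ref{secM} and~\ref{secGeo}. In the Kerr case it recovers the inextendibility proven in \cite{Gu2} without using closed causal curves.
\end{rmrk}

\begin{rmrk}
Condition \eqref{BH} enters only through Lemma~\ref{sign}. Without it, or for negative mass, $\Delta$ can vanish at negative $x$, and one meets quasi-regular singularities of the kind studied by Gibbons and Kodama \cite{GK}. We have not treated these spacetimes.
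\end{rmrk}

\begin{thebibliography}{99}

\bibitem{Carter} B. Carter, Global structure of the Kerr family of gravitational fields, \emph{Phys. Rev.} 174 (1968), 1559--1571.

\bibitem{CGM} P. T. Chru\'sciel, J. D. E. Grant and E. Minguzzi, On differentiability of volume time functions, \emph{Ann. Henri Poincar\'e} 17 (2016), 2801--2824.

\bibitem{FKK} V. P. Frolov, P. Krtou\v s and D. Kubiz\v n\'ak, Separability of Hamilton--Jacobi and Klein--Gordon equations in general Kerr-NUT-AdS spacetimes, \emph{J. High Energy Phys.} 02 (2007), 005.

\bibitem{GLS} G. J. Galloway, E. Ling and J. Sbierski, Timelike completeness as an obstruction to $C^0$-extensions, \emph{Comm. Math. Phys.} 359 (2018), 937--949.

\bibitem{GK} G. W. Gibbons and H. Kodama, Repulsons in the Myers--Perry family, arXiv:0901.1203, 2009.

\bibitem{GLPP} G. W. Gibbons, H. L\"u, D. N. Page and C. N. Pope, Rotating black holes in higher dimensions with a cosmological constant, \emph{Phys. Rev. Lett.} 93 (2004), 171102.

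\bibitem{KN} \emph{Global $C^0$-inextendibility of charged Kerr--Newman deformations}, arXiv:2612.08523, 2026.

\bibitem{Gu1} B. E. Gunara, Warped spacelike singularities and the $C^0$-inextendibility of Birmingham--Kottler spacetimes, arXiv:2607.14741, 2026.

\bibitem{Gu2} B. E. Gunara, The $C^0$-inextendibility of Kerr spacetimes, arXiv:2610.35012, 2026.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Le} P. Le, Volume-distance-ratio asymptote and spacetime inextendibility, preprint, 2025.

\bibitem{Min} E. Minguzzi, Causality theory for closed cone structures with applications, \emph{Rev. Math. Phys.} 31 (2019), 1930001.

\bibitem{MS} E. Minguzzi and S. Suhr, Some regularity results for Lorentz--Finsler spaces, \emph{Ann. Global Anal. Geom.} 56 (2019), 597--611.

\bibitem{Mosani} K. Mosani, $C^0$-inextendibility of a class of warped-product black hole spacetimes, arXiv:2606.25755, 2026.

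\bibitem{Moser} J. Moser, Geometry of quadrics and spectral theory, in \emph{The Chern Symposium 1979}, Springer, 1980, 147--188.

\bibitem{MP} R. C. Myers and M. J. Perry, Black holes in higher dimensional space-times, \emph{Ann. Physics} 172 (1986), 304--347.

\bibitem{SS} A. Sakovich and C. Sormani, The null distance encodes causality, \emph{J. Math. Phys.} 64 (2023), 012502.

\bibitem{Sb1} J. Sbierski, The $C^0$-inextendibility of the Schwarzschild spacetime and the spacelike diameter in Lorentzian geometry, \emph{J. Differential Geom.} 108 (2018), 319--378.

\bibitem{Sb2} J. Sbierski, On the proof of the $C^0$-inextendibility of the Schwarzschild spacetime, \emph{J. Phys. Conf. Ser.} 968 (2018), 012012.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Walker} M. Walker, Block diagrams and the extension of timelike two-surfaces, \emph{J. Math. Phys.} 11 (1970), 2280--2286.

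\end{thebibliography}

\end{document}
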